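\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\iv}{\partial^{-1}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\bf\Large Hamilton-Jacobi action and zero-mode jumps\\[2mm]
in the massive front-form Schwinger model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hamilton-Jacobi equations of the bosonized front-form Schwinger model are studied on a null circle, for any fermion mass and vacuum angle. Two surface terms bring the constraints to integrable form, and the zero-mode constraint becomes Kepler's equation. Global continuous solutions exist for all data if and only if a dimensionless mass $\ep$ is at most $1$. For every larger mass, almost every datum has a unique global solution whose zero mode minimizes the energy, with jumps at isolated times. The action is constructed, the constraint is solved in the normal-ordered quantum theory, and the BRST cohomology is computed.
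\end{abstract}

\section{Introduction}

The Schwinger model describes a charged fermion coupled to the electromagnetic field in two dimensions \cite{schwinger}. It is equivalent to a free massive boson when the fermion is massless, and a fermion mass adds a cosine interaction \cite{coleman}. In the front form one usually makes the null coordinate periodic \cite{review}. The zero mode of the boson then obeys a constraint \cite{my}, which is linear and well understood in the massless model \cite{hkw,kr}.

The massive model is harder. Martinovi\v c and Vary \cite{mv} derived its nonlinear constraint and iterated it to lowest order in the mass. Their Dirac brackets contain a field-dependent denominator. Sato and Matsuo \cite{sm} reduced periodic equations of this kind to evolution equations, under the condition that the corresponding quantity does not vanish. They obtained global solutions for the sine-Gordon equation, where a conservation law preserves this condition. In the Schwinger model the denominator is not conserved. We know of no earlier result on whether it reaches zero, or on the motion afterwards.

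The Hamilton-Jacobi approach of G\"uler \cite{guler} replaces a singular Lagrangian by a system of total differential equations. Constraints which are not in involution were later handled by generalized brackets, also on the null plane \cite{bpv}, or by grouping them in canonical pairs \cite{rs}. Baleanu and G\"uler \cite{bg} applied the approach to the massless front-form Schwinger model and to its BRST extension. They found that Gauss's law lacked the required form, so that they could not calculate the action, and they left the Hamilton-Jacobi interpretation of the model open.

Our purpose is to solve this problem with the mass term included. The central result is Theorem \ref{main}. It gives the exact mass above which continuous evolution fails, and a unique global evolution for almost all data at every larger mass. Theorem \ref{action} gives the action and Theorem \ref{quantum} the quantization.

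Sec.~2 recalls the formalism. Sec.~3 treats the model and its BRST symmetry, and sec.~4 contains the conclusions. The longest proof is in the Appendix.

\section{Hamilton-Jacobi formalism}

The coordinates of a singular system are divided into dynamical variables $q_a$ and parameters $t_\alpha$, with $t_0=t$. The action $S$ must solve $H'_\alpha\equiv p_\alpha+H_\alpha(t_\beta,q_a,p_a)=0$, the momenta being the derivatives of $S$. The characteristics of this system are
\be\label{tde}
dq_a=\frac{\partial H'_\alpha}{\partial p_a}dt_\alpha,\quad
dp_a=-\frac{\partial H'_\alpha}{\partial q_a}dt_\alpha,\quad
dp_\beta=-\frac{\partial H'_\alpha}{\partial t_\beta}dt_\alpha,
\ee
and along them $dS=p_a\,dq_a-H_\alpha\,dt_\alpha$. A solution of class $C^2$ can exist only if the brackets $\{H'_\alpha,H'_\beta\}$ vanish on its graph.

We need two standard facts. Subtracting a surface term $d\Lambda/dt$ from the Lagrangian replaces $S$ by $S-\Lambda$ and shifts the momenta. Also, in a smooth family of extremals the action varies by
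\be\label{var}
\big[\,p\,dq-H\,dt\,\big]_{\rm initial}^{\rm final}.
\ee
Formula (\ref{var}) holds for broken extremals as well, if the corner times vary smoothly and $q$, $p$, $H$ are continuous at the corners. Indeed, the contributions of adjacent pieces then cancel. These are the Weierstrass-Erdmann conditions.

\section{The front-form Schwinger model}

The bosonized Lagrangian density is
\be
(\partial_+\phi)(\partial_-\phi)+gA^+\partial_+\phi-gA^-\partial_-\phi
+\tfrac12(\partial_+A^+-\partial_-A^-)^2+\kappa\cos\beta\phi .
\ee
Here $\beta=2\sqrt\pi$, and $\kappa\ge0$ is proportional to the fermion mass. The model of \cite{bg} has $\kappa=0$. All fields have period $\ell$ in $x^-$. We rename $\beta\phi$ as $\phi$ and put
\[
x=\frac{2\pi x^-}{\ell},\quad t=\frac{g^2\ell x^+}{4\pi},\quad
A^+dx^-=\frac{2A\,dx}{g\beta},\quad A^-dx^+=\frac{2B\,dt}{g\beta}.
\]
The action becomes $\hbar^{-1}\int L\,dt$, with
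\be\label{lag}
L=\av{\tfrac12\phi_t\phi_x+A\phi_t-B\phi_x+\tfrac12E^2+\ep\cos\phi},\qquad E=A_t-B_x,
\ee
where $\av{\cdot}$ is the average over $x$, $\ep=\kappa\beta^2/g^2$ and $\hbar=\beta^2/4\pi$. The Schwinger value is $\hbar=1$.

Functional derivatives refer to the pairing $\av{fh}$. We write $X^s$ for the Sobolev space of real periodic functions of zero mean, with $\|q\|_s^2=\av{(|\partial_x|^sq)^2}$. The primitive of $f-\av f$ with zero mean is denoted by $\iv f$. The operator $\iv$ is skew.

\subsection{The surface terms}

The momentum $\Pi$ of $\phi$ obeys the constraint $\chi=\Pi-\frac12\phi_x-A=0$, and
\be\label{chi}
\{\av{f\chi},\av{h\chi}\}=\av{f_xh}.
\ee
The right side is a nonzero constant for $f=\sin x$, $h=\cos x$. Hence no $C^2$ functional solves the equation $\chi=0$, and no nonzero state is annihilated by all the modes of $\chi$. In \cite{bg} this constraint is counted as first class. Its nonzero modes are in fact second class, as is known in Dirac's formalism \cite{kr,mv}. They are the real obstruction to the action.

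Following the idea of \cite{rs}, we group these modes in canonical pairs. Write $\phi=a+q$ with $\av q=0$, and $q=u+v$ with $u$ even and $v$ odd in $x$. Integration by parts gives
\be\label{surf}
L=\frac{d}{dt}\av{A\phi-\tfrac12uv_x}+\tilde L,\qquad
\tilde L=\av{v_xu_t+\tfrac12E^2-\phi E+\ep\cos\phi}.
\ee
For $\tilde L$ the momentum of $u$ is $p=v_x$, so that $v=\iv p$ is no longer a coordinate. The other momenta are $p_A=E-\phi$ and $p_B=p_a=0$. The canonical Hamiltonian is
\[
H_c=\av{\tfrac12(p_A+\phi)^2+p_AB_x-\ep\cos\phi}.
\]

Split $A=w+\tilde A$ with $w=\av A$. The condition $dp_B=0$ gives Gauss's law $\partial_xp_A=0$. It now reads $p_{\tilde A}=0$, which has the required form. The remaining momentum $p_w=-\theta$ is conserved, and $\theta$ is the vacuum angle. With $b=a-\theta$ we have $E=b+q$ and
\be
H_c=\tfrac12\|q\|_0^2+f(b,\zeta),\qquad
f(b,\zeta)=\tfrac12b^2-\Re(e^{ib}\zeta),
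\ee
where
\be
\zeta(q)=\ep\av{e^{i(\theta+q)}}\equiv\tau+i\sigma .
\ee
The condition $dp_a=0$ gives the zero-mode constraint $\partial_bf=0$, that is
\be\label{con}
b+\tau\sin b+\sigma\cos b=0 .
\ee
The denominator of \cite{mv} corresponds to $\partial_b^2f=1+\ep\av{\cos\phi}$.

We eliminate $b$ by taking the root of lowest energy:
\be\label{ham}
H(q)=\tfrac12\|q\|_0^2+F(\zeta(q)),\qquad F(\zeta)=\min_bf(b,\zeta).
\ee
The final Hamiltonians are
\be\label{hams}
H'_0=p_0+H(u+\iv p),\qquad H'_1=p_B,\qquad H'_2=p_{\tilde A},
\ee
with $\theta=-p_w$ in $H$. They commute, since $H$ contains neither $B$ nor $\tilde A$. These two fields stay arbitrary, and (\ref{tde}) reduces to $dw=b\,dt$ and
\be\label{eom}
q_t=-\iv\big[q+\ep\sin(\theta+b+q)\big].
\ee
Equations (\ref{con}) and (\ref{eom}) together say that $E_{tx}+E+\ep\sin(\theta+E)=0$. This agrees with the Euler-Lagrange equations of (\ref{lag}).

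\subsection{The zero mode}

Put $\zeta=re^{i\psi}$ and $y=b+\psi$. Then (\ref{con}) becomes Kepler's equation
\be\label{kepler}
y+r\sin y=\psi .
\ee
The same equation governs the elimination of a massless variable in Josephson circuits \cite{rd}. Here its parameters depend on the field.

Every root satisfies $|b|\le r\le\ep$. For $r\le1$ the left side of (\ref{kepler}) is strictly increasing and the root is unique. Bessel's solution \cite{watson} gives
\be\label{bessel}
b=2\sum_{n\ge1}\frac{(-1)^n}{n}J_n(nr)\sin n\psi,\qquad
F=-\frac{r^2}{4}+2\sum_{n\ge1}\frac{(-1)^n}{n^2}J_n(nr)\cos n\psi .
\ee
The second series follows from $\partial_\psi F=-b$. Its constant term is the average of $\frac12r^2\sin^2y-r\cos y$ with respect to $d\psi=(1+r\cos y)dy$. Thus (\ref{ham}) is explicit to all orders for $\ep\le1$.

For larger masses the cut $\Gamma=(-\infty,-1]$ of the $\zeta$ plane becomes accessible.

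\begin{lemma}\label{zero}
For $\zeta\notin\Gamma$ the function $f(\cdot,\zeta)$ has one minimizer $b(\zeta)$, which is nondegenerate and real analytic in $\zeta$. For $\zeta=-r<-1$ the minimizers are $\pm d$, where $d=r\sin d$ and $0<d<\pi$, and $b(\zeta)$ continues analytically across the cut from either side. For $\zeta=-1$ the only root is $b=0$. The function $\cos b(\zeta)$ is continuous in the whole plane.
\end{lemma}

\begin{proof}
We minimize $\frac12(y-\psi)^2-r\cos y$. The case $\psi=0$ is immediate, and negative $\psi$ follows by reflection.

Let $0<\psi<\pi$. If $y\notin[0,\pi]$, then $\arccos(\cos y)$ has the same cosine and is strictly closer to $\psi$. So the minimizers lie in $[0,\pi]$. There $y+r\sin y$ is concave, with end values $0$ and $\pi$. It takes the value $\psi$ once, with positive slope, and $b=-r\sin y<0$ if $r>0$.

For $\psi=\pi$ we have $f=\frac12b^2+r\cos b$, whose minimizers lie in $[-\pi,\pi]$. The derivative $b-r\sin b$ is odd, and convex on $[0,\pi]$. It has a positive root exactly when $r>1$. That root is unique and simple.

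Finally, minimizers are locally bounded, and limits of minimizers are minimizers. Together with the implicit function theorem this gives the remaining claims.
\end{proof}

It follows that $F$ is Lipschitz, with $dF=-\Re(e^{ib}d\zeta)$ off $\Gamma$. We also need the range of $\zeta$.

\begin{lemma}\label{range}
Let $\ep>0$. Every point of the disc $|\zeta|<\ep$ is attained on $X^1$. Suppose that $q\in X^0$ and that $1,\cos q,\sin q$ are linearly independent, which holds for every nonzero $q\in X^1$. Then $d\zeta(q)$ maps the span of two trigonometric polynomials $h_1,h_2\in X^0$ onto $\mathbb C$. Moreover $q$ is a limit in $X^0$ of smooth functions with the same value of $\zeta$.
\end{lemma}

\begin{proof}
To attain $\ep\rho e^{i(\theta+y)}$ with $0\le\rho<1$, put $q=y$ on an arc of relative length $\rho$. On the rest of the circle let $q$ move between adjacent levels $y+2\pi j$, linearly on each step, and return to $y$. Each step contributes zero to $\av{e^{iq}}$. By visiting sufficiently high and low levels and adjusting the lengths of the steps, we obtain $\av q=0$.

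Next, $d\zeta(q)h=i\ep\av{e^{i(\theta+q)}h}$. If this map were not onto, a nontrivial combination of $\cos q$ and $\sin q$ would be constant. That is impossible for nonzero $q\in X^1$, whose range contains an interval.

Let smooth $q_j$ tend to $q$ in $X^0$. The maps $s\mapsto\zeta(q_j+s_1h_1+s_2h_2)$ converge in $C^1$ to a map with invertible derivative at $0$. Hence they take the value $\zeta(q)$ at points $s\to0$.
\end{proof}

This determines the range of validity of the classical iteration in the mass. The expansion of (\ref{kepler}) in powers of $r$ is Lagrange's series. It converges for all $\psi$ below the Laplace limit $r_L=0.6627\ldots$, and it diverges at $\psi=\pi/2$ above that limit \cite{colwell}. By Lemma \ref{range}, the iteration converges for all fields if $\ep<r_L$ and diverges for some fields if $\ep>r_L$.

\subsection{Integration of the equations}

A {\it solution} is a pair $(q,b)$, with $q$ locally Lipschitz from a time interval to $X^1$ and $b$ measurable, which satisfies (\ref{con}) and (\ref{eom}) almost everywhere. It is {\it continuous} if $b$ is continuous. It is {\it minimal} if $b(t)$ minimizes $f$ for almost every $t$. A jump of $b$ is a discontinuity of $E$ across a null line. It does not contribute to $E_{tx}$, so the field equation still holds in the sense of distributions.

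Equation (\ref{eom}) is the case $m=e^{ib}$ of
\be\label{relax}
q_t=-\iv[q+G(q)],\qquad G(y)=\ep\Im\big(m(t)e^{i(\theta+y)}\big),\qquad |m|\le1 .
\ee
For any $m(t)$ we have $\av{q_x(q+G(q))}=0$ and $|G'|\le\ep$. Hence the momentum $P=\frac12\|q\|_1^2$ is conserved, and
\be\label{speed}
\|q_t\|_2\le(1+\ep)\|q(0)\|_1 .
\ee
In $\dot\sigma=\ep\av{\cos(\theta+q)q_t}$ the term with $\Im m$ drops out, because $\iv$ is skew. Therefore
\be\label{rate}
\dot\sigma=R(q,\Re m),\qquad
R(q,\mu)=-\ep\big\langle\cos(\theta+q)\,\iv[q+\ep\mu\sin(\theta+q)]\big\rangle .
\ee
So the two branches $\pm d$ cross the cut at the same rate.

Let $\gamma$ be the law of $\sum_{n\ge1}\sqrt2\,n^{-2}(g_n\cos nx+g'_n\sin nx)$, with independent standard Gaussian coefficients. It is carried by $X^s$ for $s<3/2$, and it gives positive measure to every nonempty open subset of $X^1$.

\begin{theorem}\label{main}
Let $\theta$ be arbitrary.

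(a) If $\ep\le1$, every $q_0\in X^1$ has exactly one solution. It is global, continuous and minimal.

(b) If $\ep>1$, there is a nonempty open set of $q_0\in X^1$ with no continuous solution on $[0,1]$, whichever root of (\ref{con}) is chosen at $t=0$.

(c) If $\ep>1$, there is a dense $G_\delta$ set in $X^1$, of full $\gamma$ measure, whose elements have exactly one minimal solution. This solution is global. In every bounded time interval $b$ has finitely many jumps, each of the form $b\to-b$, and the solution is analytic in $t$ between them.

In (a) and (c), $H$ and $P$ are conserved.
\end{theorem}

\begin{proof}
(a) The root of (\ref{con}) is unique, so every solution is minimal. If $q_0=0$, conservation of $P$ gives $q=0$. If $q\ne0$, then $|\zeta(q)|<1$, and (\ref{eom}) is an analytic differential equation in $X^1$ near $q$. By (\ref{speed}) a solution has a limit at any finite end of its interval of existence. The limit is nonzero because $P$ is conserved, so the solution extends. Off the cut, (\ref{eom}) reads $q_t=-\iv\nabla H$, which conserves $H$.

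(b) We first find $q_*\in X^1$ with $\zeta(q_*)=-1$ and $R(q_*,1)<0$. Lemma \ref{range} gives a nonzero $q\in X^1$ with $\zeta(q)=-1$. If $k$ is an integer-valued step function of zero mean, then $q+2\pi k$ has the same exponential, and
\[
R(q+2\pi k,1)-R(q,1)=2\pi\ep\av{k\,\iv\cos(\theta+q)} .
\]
The function $\iv\cos(\theta+q)$ is not constant. Take $k=1$ and $k=-1$ on two short arcs of equal length around its maximum and its minimum, and $k=0$ elsewhere. The difference is then nonzero, so one of the two values of $R$ is nonzero. Since $R$ is continuous on $X^0$, Lemma \ref{range} gives a smooth $q_*$ with $\zeta=-1$ and $R\ne0$. The reflection $x\to-x$ preserves $\zeta$ and reverses $R$, so we may take $R(q_*,1)=-2\nu<0$.

In a small neighbourhood of $q_*$ all roots of (\ref{con}) are small. There they satisfy $|b|\le1$ and $R(q,\cos b)\le-\nu$. For small $\delta>0$ consider the data with
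\[
\|q_0-q_*\|_1<\delta^{1/2},\qquad |\tau+1+\delta|<\delta/2,\qquad \delta^{5/4}<\sigma<2\delta^{5/4}.
\]
This set is open. It is nonempty because $\zeta$ is a submersion at $q_*$.

Suppose that such a datum has a continuous solution up to $t_*=3\delta^{5/4}/\nu$. By (\ref{speed}) the solution stays in the neighbourhood, and $-1-2\delta<\tau<-1$ throughout. By (\ref{rate}), $\sigma$ decreases strictly and $\sigma(t_*)<-\delta^{5/4}$. For $0\le y\le1$ we have
\[
y+\tau\sin y\ge-2\delta y+y^3/7\ge-C\delta^{3/2}.
\]
As $\delta^{3/2}\ll\delta^{5/4}$, the constraint (\ref{con}) forces $b(0)<0$ and, by symmetry, $b(t_*)>0$.

Let $t_1$ be the first zero of $b$. Then $\sigma(t_1)=0$, so $\sigma>0$ before $t_1$. Just before $t_1$ the root $b$ is small and negative. Since $\tau(t_1)<-1$, this gives $b+\tau\sin b>0$. The left side of (\ref{con}) is then positive, a contradiction.

Part (c) is proved in the Appendix.
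\end{proof}

By (b) and (c), jumps occur for a set of data of positive measure. Some exceptional data must be excluded in (c). For example, at $\theta=\pi$ and $q=0$ the zero mode can switch freely between $d$ and $-d$.

\subsection{The action}

On a solution, $\tilde L=\av{v_xu_t}-\theta\dot w-H_c$. For a minimal solution, (\ref{surf}) therefore gives
\be\label{full}
\int_0^TL\,dt=\Big[\av{A\phi-\tfrac12uv_x}-\theta w\Big]_0^T+z,\qquad
z=\int_0^T\big(\av{v_xu_t}-H\big)dt .
\ee
The arbitrary fields $B$ and $\tilde A$ enter only through the surface term. The result is thus independent of the path followed in the space of these parameters.

To obtain a complete integral we prescribe $u(T)=u_1$ and $v(0)=v_0$ in $X^1$, and put $W=z+\av{u(0)\,\partial_xv_0}$. Let $N(T)$ be the number of pairs of integers $n\ge1$, $k\ge0$ with
\be\label{res}
\Big|\frac{n(2k+1)\pi}{2T}-1\Big|\le\ep .
\ee

\begin{theorem}\label{action}
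(a) For any $\ep$, take a solution from Theorem \ref{main}(a) or (c) with $\zeta\notin\Gamma$ at $t=0$ and $t=T$. Near it, $z$ is an analytic function of $(T,q_0)$ and
\[
dz=\av{p\,du}\big|_{t=T}-\av{p\,du}\big|_{t=0}-H\,dT .
\]

(b) Let $\ep<1$ and $T>0$. There is a $C^1$ function ${\cal W}(u_1,v_0;\xi)$, with $\xi\in\mathbb R^{N(T)}$, whose critical points in $\xi$ correspond bijectively to the solutions with boundary values $(u_1,v_0)$. At such a point
\be\label{gen}
{\cal W}=W,\qquad \frac{\delta{\cal W}}{\delta u_1}=p(T),\qquad \frac{\delta{\cal W}}{\delta v_0}=-u_x(0).
\ee
If $2T/\pi$ is not an integer, a solution exists for all boundary values.

(c) Let $\ep<1$. On the open set of times with $N(T)=0$, the solution is unique for all boundary values, and $S=W-\theta w$ is a single-valued complete integral of (\ref{hams}). This set contains $0<T<\pi/[2(1+\ep)]$.
\end{theorem}

\begin{proof}
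(a) The jump times depend analytically on the data (Appendix, step 3). At the jumps $u$, $p$ and $H$ are continuous. Hence (\ref{var}) applies.

(b) We use the reduction of Amann and Zehnder \cite{az}. Put $\Phi=F\circ\zeta$, so that $\nabla H=q+\nabla\Phi$ and $\|\nabla\Phi\|_0\le\ep$. Differentiating $\nabla H=E+\ep\sin(\theta+E)$ along $h\in X^0$, subject to (\ref{con}), gives a symmetric operator with quadratic form
\[
\min_{s\in\mathbb R}\av{(1+\ep\cos\phi)(h+s)^2}.
\]
This form lies between $(1-\ep)\|h\|_0^2$ and $(1+\ep)\|h\|_0^2$. So $\nabla\Phi$ has Lipschitz constant at most $\ep$ on $X^0$.

Write $q=u_1+v_0+y$. The even part of $y$ vanishes at $t=T$ and the odd part at $t=0$. With these conditions ${\cal L}=-\partial_t\partial_x$ is self-adjoint on $L^2(0,T;X^0)$. It has the orthogonal eigenbasis and eigenvalues
\[
\cos\Big(nx+\frac{(2k+1)\pi t}{2T}\Big),\qquad
\lambda_{nk}=\frac{n(2k+1)\pi}{2T},\qquad n\ge1,\ k\in\mathbb Z .
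\]
Its inverse is compact. It consists of one integration in $x$ and one in $t$, so it maps into $H^1(0,T;X^1)$. The boundary problem is
\be\label{bvp}
({\cal L}-1)y=u_1+v_0+\nabla\Phi(u_1+v_0+y).
\ee
Its solutions are the critical points, on the form domain of ${\cal L}$, of
\[
{\cal A}=\av{u_1\partial_xv_0}+\tfrac12(y,{\cal L}y)-\int_0^TH(u_1+v_0+y)\,dt .
\]
An integration by parts shows that the critical values are the values of $W$.

Split $y=\xi+y'$, where $\xi$ lies in the span of the $N(T)$ modes with $|\lambda_{nk}-1|\le\ep$. The spectrum is discrete, so on the orthogonal complement $\ep\|({\cal L}-1)^{-1}\|<1$. The projection of (\ref{bvp}) on this complement is therefore solved by a contraction. Its unique solution $y'$ is Lipschitz in $(u_1,v_0,\xi)$, also in the graph norm of ${\cal L}$.

Define ${\cal W}={\cal A}(\xi+y')$. Since $y'$ is stationary and ${\cal A}$ has a Lipschitz gradient, ${\cal W}$ is $C^1$ and its derivatives are the partial derivatives of ${\cal A}$. Stationarity in $\xi$ is the remaining part of (\ref{bvp}). Inserting $\nabla H=-y_{tx}$ in the derivatives with respect to $u_1$ and $v_0$ gives (\ref{gen}).

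If $2T/\pi$ is not an integer, $({\cal L}-1)^{-1}$ exists and is compact. As $\nabla\Phi$ is bounded, Schauder's theorem solves (\ref{bvp}).

(c) Now there is no $\xi$. Rescale $t=Ts$. The fixed point is locally Lipschitz in $T$ and $\theta$ as well, and ${\cal A}$ depends explicitly on $T$ only through $-T\int_0^1H\,ds$. Conservation of $H$ gives $\partial_TW=-H(q(T))$. By (\ref{gen}) this is the equation $H'_0=0$. The other two equations hold because $S$ does not contain $B$ or $\tilde A$. Finally, $\partial_\theta H=-b$ gives $\partial_\theta S=-w(0)$. This relation and (\ref{gen}) recover the motion, so the integral is complete.
\end{proof}

In the massless model $b=0$, and each mode is an oscillator of frequency $1/n$. Put $u_1=\sum\sqrt{2/n}\,Q_n\cos nx$ and $v_0=\sum\sqrt{2/n}\,P_n\sin nx$. The action missing in \cite{bg} is then
\be
S=-\theta w+\sum_{n\ge1}\Big[\frac{Q_nP_n}{\cos(T/n)}-\frac{Q_n^2+P_n^2}{2}\tan\frac Tn\Big].
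\ee
Its singular times are exactly those given by (\ref{res}) at $\ep=0$.

\subsection{Quantization and BRST invariance}

Expand $q=\sum_{n\ge1}n^{-1/2}(z_ne^{-inx}+\bar z_ne^{inx})$. We represent $\hat z_n^\dagger$ by $\bar z_n$ and $\hat z_n$ by $\hbar\,\partial/\partial\bar z_n$. A monomial $\bar z^\mu$ has weight $\sum n\mu_n$, its harmonic resolution. The polynomials of weight $K$ form a finite-dimensional space ${\cal F}_K$, and we put ${\cal F}=\bigoplus_K{\cal F}_K$.

Assume that $\zeta_0=\ep e^{i\theta}$ is not on $\Gamma$. This excludes only $\theta=\pi$ with $\ep\ge1$, and for $\ep>1$ either branch of Lemma \ref{zero} can be used there instead. Then $H$, $b$ and $s_n=\av{e^{inx}\sin(\theta+b+q)}$ are analytic near $q=0$. Let $\hat H$, $\hat b$, $\hat s_n$ be their normal-ordered Taylor series. We thus eliminate the zero mode first and order afterwards. This prescription differs from the symmetric ordering of the constraint used, for example, in \cite{bps}.

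The BRST charge of \cite{bg} contains a term $\av{\rho\chi}$, where $\rho$ is the ghost velocity. By (\ref{chi}) its square is a nonzero multiple of $\av{\rho\rho_x}$. We use instead the standard abelian construction \cite{ht} for the constraints $H'_1$ and $H'_2$. Let $A_j,B_j$ ($j\ge1$) be the real nonconstant Fourier coefficients of $A$ and $B$, and let $B_0=\av B$. States are polynomials in these variables and in odd variables $c_j$ ($j\ge1$) and $\rho_j$ ($j\ge0$), with values in ${\cal F}$, multiplied by $e^{-i\theta w/\hbar}$. The charges are
\be
Q=\sum_{j\ge1}c_j\frac{\partial}{\partial A_j}+\sum_{j\ge0}\rho_j\frac{\partial}{\partial B_j},\qquad
\bar Q=\sum_{j\ge1}\Big(\frac{\partial^2}{\partial\rho_j\partial A_j}-\frac{\partial^2}{\partial c_j\partial B_j}\Big).
\ee

\begin{theorem}\label{quantum}
(a) The operators $\hat H$, $\hat b$, $\hat s_n$ are defined on ${\cal F}$ without a mode cutoff, and $\hat H$ is essentially self-adjoint. They satisfy the constraint and the field equations exactly:
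\be\label{heis}
\hat b+\ep\hat s_0=0,\qquad \hbar^{-1}[\hat z_n,\hat H]=n^{-1}\hat z_n+\ep n^{-1/2}\hat s_n .
\ee
On ${\cal F}_K$,
\be\label{hk}
\hat H=\sum_n\frac{\hat z_n^\dagger\hat z_n}{n}
+\sum_{j+k\le K}\frac{\partial_\zeta^j\partial_{\bar\zeta}^kF(\zeta_0)}{j!\,k!}
:\!(\zeta-\zeta_0)^j(\bar\zeta-\bar\zeta_0)^k\!:\;.
\ee

(b) Define the formal series $S_\hbar$ in $\bar z$ and parameters $\alpha$ by
\[
e^{iS_\hbar/\hbar}=e^{-it\hat H/\hbar}\exp\Big(\sum\bar z_n\alpha_n/\hbar\Big).
\]
Each coefficient of $S_\hbar$ is an entire function of $(t,\hbar)$ and is obtained by finitely many quadratures. At $\hbar=0$ the series solves the Hamilton-Jacobi equation $\partial_tS+H(\bar z,i\,\partial S/\partial\bar z)=0$.

(c) $Q$ and $\bar Q$ are nilpotent, anticommute, and commute with $\hat H$. The cohomology of $Q$ is ${\cal F}$ in ghost number zero and vanishes in all other degrees. Its constant representatives are annihilated by $\bar Q$.
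\end{theorem}

\begin{proof}
(a) By translation invariance, the monomials $\bar z^\mu z^\nu$ in $H$, $b$ and $\zeta$ have $\mu$ and $\nu$ of equal weight. In $s_n$ the weights differ by $n$. Only monomials with $\nu$ of weight at most $K$ act on ${\cal F}_K$, and there are finitely many. So $\hat H$ is a direct sum of finite Hermitian matrices. Every monomial of $\zeta-\zeta_0$ contains an annihilator, which gives (\ref{hk}).

Normal ordering is linear and turns $\partial/\partial\bar z_n$ into $\hbar^{-1}[\hat z_n,\cdot\,]$. Applying it to $b+\ep s_0=0$ and to $\partial H/\partial\bar z_n=n^{-1}z_n+\ep n^{-1/2}s_n$ gives (\ref{heis}).

(b) Write $S_\hbar=\sum S_K$, with $S_K$ of weight $K$ in both $\bar z$ and $\alpha$. Then $S_0=-H(0)t$. In the equation $-\partial_tS_\hbar=e^{-iS_\hbar/\hbar}\hat He^{iS_\hbar/\hbar}$, a monomial $\bar z^\mu z^\nu$ contributes
\[
\bar z^\mu\sum_\varpi\hbar^{|\nu|-|\varpi|}\prod_{D\in\varpi}i\,\partial^DS_\hbar ,
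\]
where $\varpi$ runs over the partitions of the $|\nu|$ derivatives into blocks. Each factor has positive weight in $\alpha$. So for $K\ge1$ the part of weight $K$ is a finite linear system,
\[
-\partial_tS_K=\frac i\hbar\big(\hat H-H(0)\big)S_K+(\mbox{terms in }S_1,\dots,S_{K-1}),
\]
whose coefficients are polynomials in $\hbar$. The initial value is $S_\hbar=-i\sum\bar z_n\alpha_n$. Variation of constants and induction on $K$ prove the first claim. At $\hbar=0$ only the partitions into single derivatives remain, which gives the classical equation.

(c) Nilpotency is immediate, and $\hat H$ acts only on ${\cal F}$. The two contributions $\pm\sum\partial^2/\partial A_j\partial B_j$ to $\{Q,\bar Q\}$ cancel. The anticommutator of $Q$ with $\sum A_j\partial/\partial c_j+\sum B_j\partial/\partial\rho_j$ is the total degree in $A,B,c,\rho$. Hence every closed state of positive degree is exact. The states of degree zero are closed, are not exact, and are annihilated by $\bar Q$.
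\end{proof}

For $\ep=0$ one finds $S_\hbar=-i\sum\bar z_n\alpha_ne^{-it/n}$. The classical action then gives the exact propagator of the free Schwinger boson.

\section{Conclusions}

The front-form Schwinger model does have a Hamilton-Jacobi action. One surface term puts Gauss's law in the required form, and a second one pairs the second-class modes. With a fermion mass, the zero mode depends on the other modes through one complex number and obeys Kepler's equation. The iteration in the mass ceases to converge for some fields at the Laplace limit. Continuous evolution survives up to $\ep=1$ and no further, for every vacuum angle. Above this value almost every motion continues uniquely through isolated jumps, which conserve energy and momentum and leave the evolution canonical.

These results concern the bosonized Lagrangian on a circle of fixed length. For $\ep>1$ the choice of the lowest branch is a prescription. For $\ep\ge1$ we have obtained the action as a function of the initial data only. The quantum statements refer to the stated ordering. We have not studied the limit $K\to\infty$, and we do not claim equivalence with the equal-time fermionic theory.

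\section{Appendix}

We prove Theorem \ref{main}(c). Fix $\ep>1$ and $T>0$, and work on $[-T,T]$. The argument uses Filippov's convexification \cite{filippov} and the transport of Gaussian measures by truncated flows \cite{tz}. The last step is an occupation-time estimate in the spirit of Bulinskaya and Aizenman \cite{ba}.

\medskip\noindent{\it Step 1. Relaxed solutions.}
Let $M(\zeta)$ be the convex hull of the numbers $e^{ib}$, with $b$ a minimizer of $f(\cdot,\zeta)$. The map $M$ has a closed graph, and $\Re m=\cos b(\zeta)$ for all $m\in M(\zeta)$. A {\it relaxed solution} is a solution of (\ref{relax}) with $m(t)\in M(\zeta(q(t)))$ almost everywhere. Every minimal solution is relaxed. By (\ref{rate}) and Lemma \ref{zero}, along a relaxed solution $\sigma$ is of class $C^1$, with
\[
\dot\sigma=R(q)\equiv R\big(q,\cos b(\zeta(q))\big).
\]
Define the closed set
\[
\Sigma=\{q\in X^1:\zeta=-1\}\cup\{q\in X^1:\zeta\in\Gamma,\ R(q)=0\}.
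\]

Relaxed solutions are locally unique through any point outside $\Sigma$. Off the cut this is clear, since the vector field is analytic. On the cut $\dot\sigma\ne0$. So just before and just after the crossing, every relaxed solution lies strictly on a prescribed side. On each side it follows a vector field which, by Lemma \ref{zero}, extends analytically across the cut. This determines it.

\medskip\noindent{\it Step 2. Approximation.}
Let $\pi_n$ be the projection on the Fourier modes $1,\dots,n$. Let $F_n$ and $m_n$ be the mollifications of $F$ and $e^{ib(\zeta)}$ at scale $1/n$. Then $dF_n=-\Re(m_nd\zeta)$ and $|m_n|\le1$. The Hamiltonian $\frac12\|q\|_0^2+F_n(\zeta(\pi_nq))$ generates
\be\label{gal}
q_t=-\iv\big[q+\pi_nG(\pi_nq)\big],
\ee
where $G$ is as in (\ref{relax}) with $m=m_n(\zeta(\pi_nq))$. The solutions $q^n$ conserve $P$ and obey (\ref{speed}), so they are global.

Consider a sequence of relaxed solutions, or of solutions of (\ref{gal}) with $n\to\infty$, whose initial data converge in $X^1$. We claim that a subsequence converges in $C([-T,T];X^1)$ to a relaxed solution. By (\ref{speed}) the increments $q(t)-q(0)$ are uniformly Lipschitz in $X^2$, which is compactly embedded in $X^1$. So we can extract a uniform limit $q$, together with a weak limit $m$ of the coefficients. The equation is affine in $m$ and passes to the limit. Since $M$ has a closed graph, the distance from the coefficients to the convex set $M(\zeta(q(t)))$ tends to zero for almost every $t$. Mazur's lemma gives $m(t)\in M(\zeta(q(t)))$, which proves the claim.

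In particular, every datum has a relaxed solution.

\medskip\noindent{\it Step 3. Regular data.}
Let ${\cal G}_T$ be the set of data with a relaxed solution that avoids $\Sigma$ on $[-T,T]$. By step 1 this is their only relaxed solution. Its crossings of the cut are isolated and form a closed set, so they are finite in number. It is therefore a minimal solution, analytic between the crossings, and $b$ changes sign at each of them. The energy $H$ is continuous and is constant between crossings, so it is conserved.

The set ${\cal G}_T$ is open. Otherwise relaxed solutions meeting $\Sigma$ would have data converging to a point of ${\cal G}_T$. By step 2 a subsequence would converge to the solution from that point, which would then meet the closed set $\Sigma$. The crossing times in $(-T,T)$ depend analytically on the data, by the implicit function theorem and $\dot\sigma\ne0$.

It remains to show that $\gamma({\cal G}_T)=1$. Then ${\cal G}_T$ is dense, and the intersection over integer $T$ is the required set.

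\medskip\noindent{\it Step 4. Transport of $\gamma$.}
Under (\ref{gal}) the modes above $n$ rotate, which preserves their law. The part $y=\pi_nq$ follows a finite-dimensional Hamiltonian flow, which preserves Lebesgue measure. Its law has density proportional to $\exp(-\frac12\|y\|_2^2)$, and
\[
\frac{d}{dt}\tfrac12\|y\|_2^2=-\av{G'(y)y_xy_{xx}}=\tfrac12\av{G''(y)y_x^3}.
\]
Here $|G''|\le\ep$, and $\av{|y_x|^3}\le C\|y\|_{7/6}^3$ by the Sobolev inequality.

Let ${\cal B}_k=\{\|q_0\|_{7/6}\le k\}$. For data in ${\cal B}_k$, (\ref{speed}) bounds $\|y(t)\|_{7/6}$ on $[-T,T]$, uniformly in $n$. The logarithm of the density therefore changes by a bounded amount along these trajectories. For every Borel set $O$ and $|t|\le T$ we obtain
\be\label{transport}
\gamma\{q_0\in{\cal B}_k:q^n(t)\in O\}\le C_{k,T}\,\gamma(O).
\ee
The union of the ${\cal B}_k$ has full measure.

\medskip\noindent{\it Step 5. The law of $\zeta$.}
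Let $\bar q\in X^1$ be nonzero. Take $h_1,h_2$ from Lemma \ref{range}, orthonormal in $X^2$. Write $q=s_1h_1+s_2h_2+q'$, where $s_j=\av{q\,\partial_x^4h_j}$. Under $\gamma$ the pair $s$ is a standard Gaussian, independent of $q'$.

On a small open ball $U\subset X^1$ around $\bar q$, the derivative $\partial\zeta/\partial s$ is close to a fixed invertible matrix. So on each convex slice $q'={\rm const}$ the map $s\mapsto\zeta$ is injective, with Jacobian bounded below. Hence
\[
\gamma(U\cap\{\zeta\in D\})\le C_U\,{\rm area}(D)
\]
for every Borel set $D\subset\mathbb C$. As $|\zeta|\le\ep$, the open sets
\[
O_\delta=U\cap\big(\{|\sigma|<\delta\}\cup\{|\zeta+1|<\sqrt\delta\}\big)
\]
satisfy $\gamma(O_\delta)\le C\delta$. Countably many such balls $U$ cover $X^1\setminus\{0\}$. Since $\sigma=0$ on $\Sigma$, it follows that $\gamma(\Sigma)=0$.

\medskip\noindent{\it Step 6. Almost no trajectory meets $\Sigma$.}
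Fix one of the balls $U$. Let $T^n_\delta(q_0)$ be the time which $q^n$ spends in $O_\delta$ during $[-T,T]$. By (\ref{transport}) and step 5, the integral of $T^n_\delta$ over ${\cal B}_k$ is at most $C\delta$, uniformly in $n$. Two applications of Fatou's lemma, with $\delta=1/j$, give
\be\label{fatou}
\liminf_{\delta\to0}\ \liminf_{n\to\infty}\ \delta^{-1}T^n_\delta(q_0)<\infty
\ee
for almost every $q_0$. Outside one null set this holds for all the chosen balls.

Now let $q_0\ne0$ belong neither to $\Sigma$ nor to ${\cal G}_T$. A relaxed solution $q$ from $q_0$ meets $\Sigma$, say first at $t_*\in(0,T]$; negative times are treated in the same way. By step 1 all relaxed solutions agree on $[0,t_*]$. By step 2, $q^n\to q$ uniformly on this interval. Conservation of $P$ gives $q(t_*)\ne0$, so $q(t_*)$ lies in one of the balls $U$. There are two cases.

If $R(q(t_*))=0$, then $\sigma$ and $\dot\sigma$ both vanish at $t_*$, and $\sigma(t)=o(t_*-t)$.

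If $\zeta(q(t_*))=-1$, then $|\zeta+1|\le C(t_*-t)$, and $q$ spends a time at least proportional to $\sqrt\delta$ in $O_\delta$.

In both cases the time which $q$ spends in $O_\delta$ during $[0,t_*]$, divided by $\delta$, tends to infinity. Since $O_\delta$ is open, this time is at most $\liminf_nT^n_\delta(q_0)$. So (\ref{fatou}) fails at $q_0$. Such data form a null set, and therefore $\gamma({\cal G}_T)=1$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{schwinger} J. Schwinger, Phys. Rev. 128 (1962) 2425.
\bibitem{coleman} S. Coleman, R. Jackiw and L. Susskind, Ann. Phys. 93 (1975) 267; S. Coleman, Ann. Phys. 101 (1976) 239.
\bibitem{review} S. J. Brodsky, H.-C. Pauli and S. S. Pinsky, Phys. Rep. 301 (1998) 299.
\bibitem{my} T. Maskawa and K. Yamawaki, Prog. Theor. Phys. 56 (1976) 270.
\bibitem{hkw} T. Heinzl, S. Krusche and E. Werner, Phys. Lett. B 256 (1991) 55.
\bibitem{kr} A. C. Kalloniatis and D. G. Robertson, Phys. Lett. B 381 (1996) 209.
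\bibitem{mv} L'. Martinovi\v c and J. P. Vary, {\it Theta-vacuum of the bosonized massive light-front Schwinger model}, hep-th/9810029.
\bibitem{sm} S. Sato and T. Matsuo, {\it On spatial discretization of evolutionary differential equations on the periodic domain with a mixed derivative}, arXiv:1704.03645.
\bibitem{guler} Y. G\"uler, Nuovo Cimento B 107 (1992) 1143 and 1389.
\bibitem{bpv} M. C. Bertin, B. M. Pimentel and C. E. Valc\'arcel, Ann. Phys. 323 (2008) 3137; M. C. Bertin, B. M. Pimentel, C. E. Valc\'arcel and G. E. R. Zambrano, arXiv:1702.03914.
\bibitem{rs} K. D. Rothe and F. G. Scholtz, {\it On the Hamilton-Jacobi equation for second class constrained systems}, hep-th/0308142.
\bibitem{bg} D. Baleanu and Y. G\"uler, {\it Hamilton-Jacobi treatment of front-form Schwinger model}, hep-th/0202196.
\bibitem{rd} M. Rymarz and D. P. DiVincenzo, Phys. Rev. X 13 (2023) 021017.
\bibitem{watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, Cambridge University Press, 1944, ch.~17.
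\bibitem{colwell} P. Colwell, {\it Solving Kepler's Equation over Three Centuries}, Willmann-Bell, 1993.
\bibitem{az} H. Amann and E. Zehnder, Ann. Scuola Norm. Sup. Pisa 7 (1980) 539.
\bibitem{bps} C. M. Bender, S. Pinsky and B. van de Sande, Phys. Rev. D 48 (1993) 816.
\bibitem{ht} M. Henneaux and C. Teitelboim, {\it Quantization of Gauge Systems}, Princeton University Press, 1992.
\bibitem{filippov} A. F. Filippov, {\it Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.
\bibitem{tz} N. Tzvetkov, {\it Quasi-invariant Gaussian measures for one dimensional Hamiltonian PDE's}, arXiv:1506.03672.
\bibitem{ba} E. V. Bulinskaya, Theory Probab. Appl. 6 (1961) 435; M. Aizenman, Duke Math. J. 45 (1978) 809.
\end{thebibliography}

\end{document}
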